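\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathcal A}
\newcommand{\s}{\overline{s}}

\begin{document}
\title{Poisson statistics for sieves without additive structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each prime $p$ dividing a square-free number $q$, remove from the integers about half of the residue classes modulo $p$. We prove that if the removed sets have Fourier coefficients $O(\sqrt p)$, then the sifted set has Poisson correlations of every order as $\omega(q)\to\infty$. A condition on pairs therefore replaces the condition of Granville and Kurlberg on tuples of all lengths. For smooth moduli we allow any density bounded away from $0$ and $1$.
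\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the spacing of a sifted set about whose local conditions we know only that they lack additive structure. We first treat sieves removing at most half of the classes, for every square-free modulus. We then treat general densities for smooth moduli, and finally the moments of the gaps.

\subsection*{The distribution of sifted sets modulo $q$}
Let $q$ be square-free. For $p\mid q$ let $\Omega_p\subset\Z/p\Z$, let $S_p$ be its complement, and put $\alpha_p=|S_p|/p$. The sifted set and its mean spacing are
\[
\A=\{x\in\Z: x\bmod p\in S_p\text{ for all }p\mid q\},\qquad \s=\prod_{p\mid q}\alpha_p^{-1}.
\]
For $B=(b_1,\dots,b_k)$ let $w(B)$ be the proportion of $x\bmod q$ such that all the $x+b_i$ lie in $\A$.

\begin{definition}
Along a sequence of moduli, $\A$ is \textbf{Poisson distributed} if for every $k$ and all bounded intervals $J_1,\dots,J_k$ of positive length
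\[
\sum_{\substack{b_i\in\s J_i\\ b_1,\dots,b_k\text{ distinct}}}w(B)\longrightarrow|J_1|\cdots|J_k|.
\]
\end{definition}

By the method of moments, $(\A-x)/\s$ then converges to a Poisson process when $x\bmod q$ is random. Hooley \cite{H2} found Poisson spacings for reduced residues, Kurlberg and Rudnick \cite{KR} for squares, and Kurlberg \cite{K} for values of polynomials. The general criterion is \cite[Theorem 1]{GK}.

\begin{thm}[Granville and Kurlberg]
Suppose that $\alpha_p=p^{-o(1)}$ and that, for every $k$ and all distinct $b_1,\dots,b_k\bmod p$,
\begin{equation}\label{GK}
\#\{x\bmod p: x+b_1,\dots,x+b_k\in S_p\}=\alpha_p^kp\,\big(1+O_k((1-\alpha_p)p^{-\epsilon})\big).
\end{equation}
Then $\A$ is Poisson distributed as $\s\to\infty$.
\end{thm}

Granville and Kurlberg asked whether a much weaker hypothesis would do, as it does in the central limit theorem. Aryan \cite{A}, motivated by the inverse problem for the large sieve, took $|\Omega_p|=(p-1)/2$ and called $\Omega_p$ \emph{not additively structured} if
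\begin{equation}\label{four}
\Big|\sum_{x\in\Omega_p}e(ax/p)\Big|\le c_p\sqrt p\qquad(a\not\equiv0\bmod p)
\end{equation}
with $c_p\ll\log p$. He asked how $\A$ is distributed, and he bounded its variance in intervals.

We show that bounded $c_p$ already gives all the correlations, and that unbounded $c_p$ does not. In fact less is needed. Put
\[
r_p(d)=\frac{|\Omega_p\cap(\Omega_p+d)|}{p}-\frac{|\Omega_p|^2}{p^2}.
\]
We fix $0<\eta<1/2$ and $t,C\ge1$, and assume for all $p\mid q$ that
\begin{equation}\label{hyp}
\eta p\le|\Omega_p|\le(1-\eta)p,\qquad \sum_{d\bmod p}|r_p(d)|^t\le C.
\end{equation}
For $t=2$ the second condition says that $\Omega_p$ has at most $|\Omega_p|^4/p+Cp^2$ additive quadruples. By Parseval's identity it follows from \eqref{four} with bounded $c_p$. For large $t$ it also follows from the case $k=2$ of \eqref{GK}.

\begin{theorem}\label{main}
Assume \eqref{hyp}, and that $|\Omega_p|\le p/2+Cp^{1-\eta}$ for all $p\mid q$. Then $\A$ is Poisson distributed along every sequence of square-free moduli with $\omega(q)\to\infty$. The sets $\Omega_p$ may depend on $q$.
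\end{theorem}

\begin{theorem}\label{smooth}
Fix $A>1$. If all prime factors of $q$ are at most $\omega(q)^A$, then the same conclusion holds under \eqref{hyp} alone. This includes $q=\prod_{p\le z}p$.
\end{theorem}

The hypothesis \eqref{hyp} does not imply \eqref{GK}, as three examples show.

\medskip\noindent\textbf{Example 1.} Let $\Omega_p=\{0\le x<p:\varepsilon_x=-1\}$, where $(\varepsilon_x)$ is the Rudin--Shapiro sequence. Since $\sum_{x<N}\varepsilon_xe(x\theta)\ll\sqrt N$ uniformly \cite{Ru}, Theorem \ref{main} applies. But $\varepsilon_x\varepsilon_{x+1}=\varepsilon_{x+2^i}\varepsilon_{x+2^i+1}$ for all but a proportion $O(2^{-i})$ of the $x$.

\medskip\noindent\textbf{Example 2.} Let $\Omega_p=\{x:\{x^2/p\}<\beta\}$ with $0<\beta\le1/2$. Gauss sums give $r_p(d)\ll p^{-1/2}\log^2p$ for $d\ne0$, so we may take $t=3$. Yet $k\ge2$ consecutive integers lie in $\Omega_p$ with probability $\beta^2/(k-1)+o(1)$.

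\medskip\noindent\textbf{Example 3.} Let $p=2^l-1$, let $\gamma$ generate $\mathbb F_{2^l}^*$, and let $S_p=\{x:\operatorname{Tr}\gamma^x=0\}$. Every nontrivial Fourier coefficient has modulus $\frac12\sqrt{p+1}$. Yet any distinct $b_1,b_2$ \emph{force} a third point: if $\gamma^b=\gamma^{b_1}+\gamma^{b_2}$, then $x+b_1,x+b_2\in S_p$ implies $x+b\in S_p$.

\begin{remark}
Theorem \ref{main} fails under \eqref{four} if $c_p\to\infty$, however slowly. Given $n$, put $\ell=4^n$ and take $n$ very large primes. Let $\Omega_p=\{0\le x<p:\varepsilon_{\lfloor x/\ell\rfloor}=-1\}$, altered in $O(\sqrt{\ell p})$ places to have size $(p-1)/2$. Its Fourier coefficients are $O(\sqrt{\ell p})$, so \eqref{four} holds. An interval of length $\s$ is either contained in $\A$ or disjoint from it with probability $1-O(n2^{-n})$. The mean absolute relative error in \eqref{GK} is here $O_k(\sqrt{\ell/p})$. So the averaged form of \eqref{GK} proposed in \cite[\S1]{GK} is also insufficient.
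\end{remark}

\subsection*{Moments of the gaps}
Let $Y_h(x)=|\A\cap(x,x+h]|$, and let $a_1<a_2<\cdots$ be the positive elements of $\A$. For reduced residues, the moments of $a_{i+1}-a_i$ were bounded by Hooley \cite{H1} below order $2$, and by Montgomery and Vaughan \cite{MV} for all orders. Under \eqref{four} with $c_p=c>1/2$, Aryan's bound for $\mathbf{Var}(Y_h)$ exceeds the mean $h/\s$ by a factor exponential in $\omega(q)$. We avoid this factor.

\begin{theorem}\label{gaps}
Suppose that $\eta p\le|\Omega_p|\le(1-\eta)p$ and that \eqref{four} holds with bounded $c_p$. Then $\mathbf{Var}(Y_h)\ll_\epsilon(h/\s)^{1+\epsilon}$ for all integers $h\ge\s$. If Theorem \ref{main} or \ref{smooth} also applies, then for $0<\lambda<2$
\[
\sum_{a_i\le q}(a_{i+1}-a_i)^\lambda\sim\Gamma(\lambda+1)\,q\,\s^{\,\lambda-1}\qquad(\omega(q)\to\infty).
\]
\end{theorem}

\begin{remark}
The asymptotic fails for every $\lambda>2$: add an interval of length $\sqrt p$ to $\Omega_p$ for one very large $p$. We do not know whether the bound on $|\Omega_p|$ in Theorem \ref{main} is necessary. We make no claim about the inverse conjectures stated in \cite{A}.
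\end{remark}

Section 2 shows that forced points, as in Example 3, are the only obstruction to the Poisson law. Section 3 turns them into linear relations over $\mathbb F_2$. Section 4 shows that many such relations confine the translates of $\Omega_p$ to a small group. This is impossible for all $p\mid q$ simultaneously, and for a single $p$ it requires $p=(2^l-1)/u$ with $u$ bounded.

\subsection*{Notation}
We write $n=\omega(q)$ and let $n\to\infty$. We fix $L>0$ and put $H=\lceil L\s\rceil$, so that $\log H\asymp n$. Note that a nonzero integer of size $e^{O(n)}$ has $o(n)$ prime factors. Implied constants may depend on $\eta,t,C,L$ and on the lengths of tuples. Subtuples $B'\subset B$ are specified by their sets of indices. With $x$ uniform modulo $p$ and $f_p=1_{S_p}-\alpha_p$, put
\[
P_p(B)=\PP(x+B\subset S_p),\qquad \kappa_p(B)=\E\prod_if_p(x+b_i),\qquad \varphi_p(B,b)=P_p(B)-P_p(B,b).
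\]
Let $\kappa(B)$ and $\varphi(B,b)$ be the averages of $|\kappa_p(B)|$ and $\varphi_p(B,b)$ over $p\mid q$. Since $w=\prod_pP_p$,
\begin{equation}\label{decay}
w(B,b)\le w(B)\exp\Big(-\sum_{p\mid q}\varphi_p(B,b)\Big).
\end{equation}

\section{Main estimate}

In this section we assume only \eqref{hyp}.

\begin{lemma}\label{young}
For $F:\Z/p\Z\to[-1,1]$ we have $\sum_{b\bmod p}|\E F(x)f_p(x+b)|^{2t}\le C$.
\end{lemma}
\begin{proof}
For real $u$, the inequalities of Cauchy--Schwarz and Young give
\[
\Big(\sum_bu(b)\,\E F(x)f_p(x+b)\Big)^2\le\sum_{b,b'}u(b)u(b')r_p(b-b')\le\|r_p\|_t\,\|u\|^2_{2t/(2t-1)}.
\]
The lemma follows by duality.
\end{proof}

\begin{lemma}\label{few}
For every $\epsilon>0$ and every tuple $B$, the set $\mathcal E_\epsilon(B)=\{b\in[1,H]:\kappa(B,b)>\epsilon\}$ has $O_\epsilon(1)$ elements. The same holds in any interval of length $e^{O(n)}$.
\end{lemma}
\begin{proof}
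We use the argument of Gallagher's larger sieve \cite{Ga}. By Lemma \ref{young}, the set $\Gamma_p$ of $b\bmod p$ with $|\kappa_p(B,b)|\ge\epsilon/2$ has at most $K=C(2/\epsilon)^{2t}$ elements. Each $b\in\mathcal E_\epsilon(B)$ lies in $\Gamma_p$ for at least $\epsilon n/2$ primes. If $M=|\mathcal E_\epsilon(B)|$, then Cauchy--Schwarz gives
\[
(\epsilon nM/2)^2\le nK\sum_{p\mid q}\#\{b,b'\in\mathcal E_\epsilon(B):p\mid b-b'\}\le nK\big(nM+o(n)M^2\big).
\]
Hence $M\ll_\epsilon1$.
\end{proof}

\begin{lemma}\label{sep}
There is $c_0>0$ such that $\mu_p(d):=\PP(x\in S_p,\ x+d\notin S_p)\ge c_0$ whenever $p$ is large and $p\nmid d$.
\end{lemma}
\begin{proof}
We have $\mu_p(d)=r_p(0)-r_p(d)$ and $r_p(0)\ge\eta/2$. By \eqref{hyp}, only $O(1)$ residues $d'$ have $r_p(d')\ge\eta/4$. So $\mu_p(id)\ge\eta/4$ for some $i=O(1)$, and $\mu_p(id)\le i\mu_p(d)$.
\end{proof}

Call $B$ \emph{$\epsilon$-regular} if $\kappa(B')\le\epsilon$ for every nonempty $B'\subset B$. Single points are regular. For small $\epsilon$, a regular tuple has distinct entries. By Lemma \ref{few}, only $O_\epsilon(H^{k-1})$ tuples in $[1,H]^k$ are irregular.

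\begin{lemma}\label{est}
Fix $k,K\ge1$ and a sufficiently small $\epsilon>0$. Let $\psi_p:(\Z/p\Z)^k\to[0,K]$ satisfy
\begin{equation}\label{psi}
|\psi_p(B)-1|\le K\sum_{\emptyset\ne B'\subset B}|\kappa_p(B')|
\end{equation}
for all $p\mid q$, with the possible exception of one prime $p\le n^t$. If $\mathcal I\subset[1,H]^k$ is a box with sides $\gg H$, then
\[
\frac1{|\mathcal I|}\sum_{\substack{B\in\mathcal I\\ \epsilon\text{-regular}}}\ \prod_{p\mid q}\psi_p(B)=\prod_{p\mid q}\E\psi_p+o(1).
\]
\end{lemma}
\begin{proof}
For $d\mid q$ put $u_d=\prod_{p\mid d}(\psi_p-1)$. We claim that, with $\gamma=1/(6kt)$ and $K_1=K_1(k,K,C)\ge K$,
\begin{equation}\label{box}
\E_{B\in\mathcal I}\,u_d(B)-\E_{B\bmod d}\,u_d(B)\ll K_1^{\omega(d)}H^{-\gamma}.
\end{equation}
For $d\le H^{1/2}$ this follows from periodicity.

For larger $d$ we bound each average separately. Insert \eqref{psi} and expand the product. In each term, assign every nonexceptional $p\mid d$ to the last index of its subtuple $B'$. The primes assigned to some index $i$ have product $d'\ge H^{1/(3k)}$. Bound the other factors trivially and fix the other coordinates. By H\"older's inequality, Lemma \ref{young} and the Chinese Remainder Theorem, the average over $b_i$ of the remaining product is
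\[
\ll\big(C^{\omega(d)}(1/d'+1/H)\big)^{1/(2t)}.
\]
This proves \eqref{box}.

Let $D=\lfloor\theta n\rfloor$, with $\theta>0$ so small that $\sum_{\omega(d)\le D}K_1^{\omega(d)}\le(eK_1/\theta)^{\theta n}\le H^{\gamma/2}$. If $\epsilon$ is small and $B$ is regular, then $\sum_p|u_p(B)|\le D/10$. Therefore
\[
\Big|\prod_p\psi_p(B)-\sum_{\omega(d)\le D}u_d(B)\Big|\le\sum_{i>D}\frac{(D/10)^i}{i!}=o(1).
\]
The same truncation applies to $\prod_p\E\psi_p$, because $\sum_p|\E u_p|=o(n)$ by Lemma \ref{young}. The truncated sum is at most $H^{\gamma/2}$ everywhere, so we may restore the irregular tuples at a cost $o(1)$. Now sum \eqref{box} over $\omega(d)\le D$.
\end{proof}

We shall apply this to
\[
\rho_p(B)=\alpha_p^{-k}P_p(B)=1+\sum_{\emptyset\ne B'\subset B}\alpha_p^{-|B'|}\kappa_p(B')
\]
and to $\rho_p^2$. We have $\E\rho_p=1$ and, by Lemma \ref{young}, $\E\rho_p^2=1+O(p^{-1/t})$. Put $\sigma=\sum_{p\mid q}p^{-1/t}$. For any $\mathcal F\subset[1,H]^j$, Cauchy--Schwarz and Lemma \ref{est} give
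\begin{equation}\label{L2}
\sum_{\substack{B\in\mathcal F\\ \epsilon\text{-regular}}}w(B)\ll e^{O(\sigma)}\big(|\mathcal F|/H^j\big)^{1/2}.
\end{equation}

Let $T_j$ be the sum of $w(B,b)$ over the $\epsilon$-regular $B\in[1,H]^j$ and over those $b\in\bigcup_{B'\subset B}\mathcal E_\epsilon(B')$ which are not entries of $B$.

\begin{lemma}\label{red}
For fixed small $\epsilon$ and $\mathcal I$ as above, the irregular tuples in $[1,H]^k$ with distinct entries have total weight $\sum w(B)\ll_\epsilon T_1+\dots+T_{k-1}$, and
\[
\sum_{\substack{B\in\mathcal I\\ \text{distinct entries}}}w(B)=\frac{|\mathcal I|}{\s^{\,k}}+O_\epsilon(T_1+\dots+T_{k-1})+o(1).
\]
Moreover $T_j\ll_\epsilon1$ and $T_1=o(1)$. In particular every moment of $Y_H$ is bounded.
\end{lemma}
\begin{proof}
In an irregular tuple $B$ with distinct entries, choose a maximal regular subtuple $B_0$. Every other entry $b$ lies in $\mathcal E_\epsilon(B')$ for some $B'\subset B_0$. So $B_0$ has $O_\epsilon(1)$ such extensions, and $w(B)\le w(B_0,b)$. This proves the first claim, and Lemma \ref{est} deals with the regular tuples. The bound $T_j\ll_\epsilon1$ follows from $w(B,b)\le w(B)$, and $T_1=o(1)$ follows from \eqref{decay} and Lemma \ref{sep}.
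\end{proof}

Since $w$ is invariant under translation, Theorems \ref{main} and \ref{smooth} will follow once we prove that $T_j\to0$ for every $j$ and every sufficiently small fixed $\epsilon$.

\section{Forced points}

In this section and the next we work in two settings at once.
\begin{itemize}
\item In the \emph{global} setting, $I=[1,H]$, averages are over $p\mid q$, and $n$ is large.
\item In the \emph{local} setting there is a single large prime $p$. We put $I=\Z/p\Z$ and write $H=p$, $\kappa=|\kappa_p|$ and $\varphi=\varphi_p$.
\end{itemize}
Lemma \ref{few} holds locally too, by Lemma \ref{young}. Let $\mathcal F(j,\delta)$ be the set of $B\in I^j$ such that $\varphi(B,b)\le\delta$ for some $b\in I$ which is not an entry of $B$.

\begin{lemma}\label{circ}
Assume \eqref{hyp}, and let $\delta$ be small. All but $O_\delta(H^{j-1})$ tuples $B\in I^j$ have the following property. If $b\in I$ is not an entry of $B$ and $\varphi(B,b)\le\delta$, then there is $B'\subset B$ of length $m\ge2$ such that
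\begin{enumerate}
\item[(i)] $\kappa\le\delta$ on every nonempty proper subtuple of $(B',b)$;
\item[(ii)] the average over $p$ of $|\kappa_p(B',b)-\alpha_p^m(1-\alpha_p)|$ is $O(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Discard $B$ if it is not $\delta$-regular. Discard it also if there are an index $i$, subtuples $B_1,B_2$ omitting $i$, and $b\in\mathcal E_\delta(B_1)$ such that $b_i\in\mathcal E_\delta(B_2,b)$. Given the other coordinates, this excludes $O_\delta(1)$ values of $b_i$.

For a remaining $B$ and any $b\in I$, at most one subtuple $B'$ has $\kappa(B',b)>\delta$. Indeed, of two such subtuples one would contain an index $i$ omitted by the other, and $B$ would have been discarded. Now
\[
\varphi_p(B,b)=\alpha_p^j(1-\alpha_p)+\sum_{\emptyset\ne B'\subset B}\alpha_p^{j-|B'|}\big((1-\alpha_p)\kappa_p(B')-\kappa_p(B',b)\big).
\]
The first term is at least $\eta^{j+1}$. So if $\varphi(B,b)\le\delta$, there is exactly one such $B'$, and (i) and (ii) hold. For $m=1$, (ii) would contradict Lemma \ref{sep}.
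\end{proof}

Let $G$ be the group of $\mathbb F_2$-valued functions of the pairs $(p,x)$ with $x\in\Z/p\Z$. Let $\|g\|$ be the average over $p$ of $\PP(g(p,x)=1)$. The shift $x\mapsto x+1$ acts on $G$ as an isometric automorphism. Put $v_b(p,x)=1_{\Omega_p}(x+b)$. By Lemma \ref{sep},
\begin{equation}\label{vsep}
\|v_b+v_{b'}\|\ge c_0\qquad(b\ne b'),
\end{equation}
provided that $|b-b'|\le H^2$ in the global setting. Call a prime $p$ \emph{$K$-special} if $p\mid2^l-1$ for some $l$ with $1<2^l\le Kp$. The next result is proved in Section 4.

\begin{proposition}\label{parity}
For $m\ge2$ and $c>0$ there are $\delta>0$ and $K$ with the following property. Suppose that at least $cH^m$ tuples in $I^m$ satisfy
\[
\|v_{b_1}+\dots+v_{b_m}+v_b\|\le\delta\quad\text{for some }b\in I.
\]
If $H$ is large, then the setting is local and $p$ is $K$-special.
\end{proposition}

\begin{lemma}\label{rare}
Assume the hypotheses of Theorem \ref{main}. For every $j$ and $c>0$ there are $\delta>0$ and $K$ such that $|\mathcal F(j,\delta)|\le cH^j$ for large $H$. This holds in the global setting, and in the local setting if $p$ is not $K$-special.
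\end{lemma}
\begin{proof}
Take $(B',b)$ as in Lemma \ref{circ}, and prescribe an odd number $z$ of its entries. Consider the probability that exactly these entries, translated by $x$, fall in $\Omega_p$. Expanding in $f_p$ and using (i) and (ii), this equals
\[
\alpha_p^{m+1-z}(1-\alpha_p)^z-\alpha_p^m(1-\alpha_p)=\alpha_p^{m+1-z}(1-\alpha_p)\big((1-\alpha_p)^{z-1}-\alpha_p^{z-1}\big)
\]
up to an error of average size $O(\delta)$. Since $\alpha_p\ge1/2-Cp^{-\eta}$, the right side is at most $O(p^{-\eta})$. Hence $\|v_b+\sum_{b'\in B'}v_{b'}\|\le O(\delta)+o(1)$.

If $|\mathcal F(j,\delta)|>cH^j$, then for some $m\ge2$ this happens for at least $c2^{-j-1}H^m$ tuples $B'\in I^m$. Apply Proposition \ref{parity}.
\end{proof}

\section{Parity relations}

Steps 1 and 5 below adapt the Balog--Szemer\'edi--Gowers theorem and Ruzsa's argument for groups of bounded exponent \cite{R} to covering numbers. For related metric versions see \cite{T,GL,HR}. We use one result about graphs, \cite[Corollary 6.20]{TV}. In a bipartite graph with $H$ vertices on each side and at least $cH^2$ edges, there are sets $D,D'$ of size $\gg_cH$ on the two sides such that every $a\in D$ and $b\in D'$ are joined by $\gg_cH^2$ paths of length three.

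\begin{proof}[\bf Proof of Proposition \ref{parity}]
Implied constants are independent of $\delta$, which is chosen last. Write $g\approx g'$ if $\|g+g'\|=O(\delta)$. By \eqref{vsep}, $v_b\approx v_{b'}$ implies $b=b'$, since all indices that occur are $O(H)$.

Call a subset of $G$ \emph{small} if it is covered by $O(H)$ balls of radius $O(\delta)$. In that case we assign each of its elements to one of these balls. We shall use the following test.

\smallskip
$(*)$ \emph{Suppose that each $g\in W$ has an associated subset $R(g)$ of a finite set $\mathcal X$, with $|R(g)|\gg|\mathcal X|/H$, and that $R(g)\cap R(g')\ne\emptyset$ implies $g\approx g'$. Then $W$ is small.}
\smallskip

To see this, take a maximal family of elements $g$ with disjoint sets $R(g)$. For sets of indices, write $D_1\sim D_2$ if $\{v_a+v_b:a\in D_1,\ b\in D_2\}$ is small.

\medskip\emph{Step 1: a small sumset.} Fixing $b_3,\dots,b_m$ suitably, we obtain $g_0\in G$ and a bipartite graph with at least $cH^2$ edges, in which each edge $(a,b)$ has a label $z\in I$ with $v_a+v_b\approx v_z+g_0$. Take $D,D'$ as above. The three labels on a path from $a$ to $b$ determine $v_a+v_b$ up to $O(\delta)$. Given $a$, they also determine the path. By $(*)$ with $\mathcal X=I^3$, we get $D\sim D'$.

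\medskip\emph{Step 2: translates.} If $D_1\sim D_2\sim D_3$ and $|D_2|\gg H$, then $D_1\sim D_3$. Indeed, associate to $v_a+v_{a''}$ the $|D_2|$ distinct pairs of balls assigned to $(v_a+v_{a'},\,v_{a'}+v_{a''})$ for $a'\in D_2$, and use $(*)$. Thus $D\sim D$, and by shifting, $D+s\sim D+s$ for all $s$.

The symmetric set $\mathcal S=\{s:|D\cap(D+s)|\ge|D|^2/(4H)\}$ contains $0$ and has at least $|D|/2$ elements. For $s\in\mathcal S$ we have $D\sim D\cap(D+s)\sim D+s$. Hence $D\sim D+s$ whenever $s$ is a sum of $O(1)$ elements of $\mathcal S$.

If a symmetric set containing $0$ generates a finite abelian group and has density $\beta$ in it, then the Cayley graph has diameter at most $3/\beta$. This is because its translates at every third point of a geodesic are disjoint. Locally it follows that $D\sim D+s$ for all $s$.

Globally, let $u=\gcd\mathcal S=O(1)$ and $s^*=\max\mathcal S\gg H$, and apply this fact to $u\Z/s^*\Z$. Adding $O(1)$ copies of $\pm s^*$, we find that $D\sim D+s$ for all multiples $s=O(H)$ of $u$. Restrict $D$ to its most popular class modulo $u$, translate it into $u\Z$, divide by $u$, and rename $v_{ub}$ as $v_b$. We now have $D\subset[0,H]$, $|D|\gg H$, and $D\sim D+s$ for all $|s|\le2H$.

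\medskip\emph{Step 3: recurrences.} Since $D\sim D$, Cauchy--Schwarz gives $\gg H^3$ quadruples in $D^4$ with $v_{a_0}+v_{a_1}+v_{a_2}+v_{a_3}\approx0$. Any three entries determine the fourth. Globally, only $O(\gamma H^3)$ of these quadruples have two entries within $\gamma H$ of each other. We discard those, for a small constant $\gamma$, and take $a_0$ to be the largest entry.

Put $d_i=a_0-a_i$ and use the shift. After decreasing $\gamma$, we have at least $\gamma H^2$ triples $(d_1,d_2,d_3)$ such that
\begin{equation}\label{rec}
v_b\approx v_{b-d_1}+v_{b-d_2}+v_{b-d_3}\qquad\text{for every }b.
\end{equation}
Each value occurs at most $H$ times in each position. Globally, $\gamma H\le d_i\le H$.

\medskip\emph{Step 4: propagation.} Choosing translates at random, we find a union $E$ of $O(1)$ sets $D+s$ which misses fewer than $\gamma H/3$ points of $[-H,0]$, or of $\Z/p\Z$ in the local setting. Globally we use $-2H\le s\le0$. By Step 2, $E\sim E$. Let $U=\{v_a:a\in E\}$.

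For every $b$, some triple in \eqref{rec} has no $b-d_i$ among the missed points. Locally, every $v_b$ is therefore within $O(\delta)$ of $3U=U+U+U$. Globally, induction on $i$ shows that
\begin{equation}\label{drift}
\text{for $0<b\le i\gamma H$, $v_b$ is within $O_i(\delta)$ of a sum of at most $3^i$ elements of $U$.}
\end{equation}

\medskip\emph{Step 5: bounded growth.} We claim that there is $K=O(1)$, \emph{independent of $r$}, such that
\begin{equation}\label{growth}
\text{the sums of at most $r$ elements of $U$ lie in $KH$ balls of radius $O_r(\delta)$.}
\end{equation}
Let $2U$ be covered by $K_1H$ balls of radius $K_1\delta$. For a small constant $\beta$, let $P$ be the set of $g$ such that at least $\beta H$ elements $a\in E$ satisfy $\|g+v_a+v_{a'}\|\le2K_1\delta$ for some $a'\in E$. Note that $0\in P$.

Take a maximal $X\subset U$ with $x+x'\notin P$ for all distinct $x,x'\in X$. Then $U\subset X+P$. Each set $x+U$ occupies $|E|$ balls, and two such sets share fewer than $\beta H$ balls. Fix $N=O(1)$ with $N|E|>2K_1H$, and take $\beta\le K_1/N^2$. Any $N$ of these sets would occupy more than $K_1H$ balls, so $|X|<N$.

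Next, $U+P+P+U$ is small. If $g\approx v_{a_1}+v_{a_1'}$ and $g'\approx v_{a_2}+v_{a_2'}$, then
\[
v_a+g+g'+v_{a'}\approx(v_a+v_{a_1})+(v_{a_1'}+v_{a_2})+(v_{a_2'}+v_{a'}).
\]
There are at least $\beta^2H^2$ choices of $(a_1,a_2)$, and they give distinct triples of balls, so $(*)$ applies. As $U\subset X+P$, it follows that $4U$ is small.

Now take a maximal $X'\subset3U$ such that the sets $x+U$, for $x\in X'$, occupy disjoint collections of balls. Then $|X'|=O(1)$, and $3U$ lies within $O(\delta)$ of $X'+2U$. By induction, every sum of at most $r$ elements of $U$ lies within $O_r(\delta)$ of $\langle X'\rangle+2U$. Since $G$ has exponent $2$, we have $|\langle X'\rangle|\le2^{|X'|}$. This proves \eqref{growth}.

\medskip\emph{Step 6: the global setting.} Choose $i$ with $i\gamma>K+1$. By \eqref{drift} and \eqref{growth}, two distinct $v_b$ with $0<b\le i\gamma H$ are within $O(\delta)$ of each other. This contradicts \eqref{vsep}.

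\medskip\emph{Step 7: the local setting.} Let $V_r$ be the set of sums of at most $r$ of the $v_b$. It is invariant under the shift and lies in $Kp$ balls of radius $O_r(\delta)$. Let $N_i$ be the largest size of a subset of $V_{5^i}$ whose mutual distances exceed $\varrho_i=c_0100^{-i-1}$. For small $\delta$ we have $p\le N_i\le Kp$ for all $i\le\log_2K+3$. So $N_{i+1}<2N_i$ for some $i\le\log_2K+1$.

Put $r=5^i$ and $\varrho=\varrho_{i+1}$, and let $Y\subset V_r$ attain $N_i$. If $g\in V_{4r}$, then $Y$ and $Y+g$ both lie in $V_{5r}$. Hence $\|g+y+y'\|\le\varrho$ for some $y,y'\in Y$. It follows that $g$ is within $\varrho$ of $V_{2r}$, and that either $\|g\|\le\varrho$ or $\|g\|>99\varrho$.

Consequently $\|g+g'\|\le\varrho$ is an equivalence relation on $V_{2r}$. Define the sum of the classes of $g$ and $g'$ to be the class of any element within $\varrho$ of $g+g'$. The gap between $\varrho$ and $99\varrho$ makes this well defined and associative. We obtain an $\mathbb F_2$-vector space $V$ with $|V|\le Kp$. The shift acts on it as an automorphism, and by \eqref{vsep} it has order exactly $p$. If its fixed subspace $V'$ has index $2^l>1$, then $p$ divides $|V|-|V'|=|V'|(2^l-1)$. So $p$ is $K$-special.
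\end{proof}

\section{Distribution of the sifted set modulo $q$}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix $j$ and a small $\epsilon$, on which implied constants may now depend. We show that $T_j\to0$. Passing to a subsequence, we may assume that $\sigma=\sum_{p\mid q}p^{-1/t}$ is bounded or tends to infinity. Let $c>0$, and take $\delta,K$ from Lemma \ref{rare}.

Suppose first that $\sigma$ is bounded, and use the global setting. By \eqref{L2}, the tuples $B\in\mathcal F(j,\delta)$ contribute $O(\sqrt c)$ to $T_j$. By \eqref{decay}, the others contribute $O(e^{-\delta n})$. Since $c$ is arbitrary, $T_j\to0$.

Suppose now that $\sigma\to\infty$. The primes above $n^t$ contribute at most $1$ to $\sigma$. The $K$-special primes have the form $(2^l-1)/u$ with $u\le K$, so they contribute $O_K(1)$. Thus for any fixed $R$ and large $n$ there are $R$ primes $p\mid q$, with $c^{-2}<p\le n^t$, to which the local case of Lemma \ref{rare} applies.

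Let $p$ be one of them, and let $\mathcal F_p$ be its local set $\mathcal F(j,\delta)$. If $\varphi_p(B,b)\le\delta$, then either $B\bmod p\in\mathcal F_p$, or $b$ is congruent modulo $p$ to an entry of $B$. Terms of the first kind contribute $O(c)+o(1)$ to $T_j$, by Lemma \ref{est} with $\rho_p$ replaced by $\rho_p1_{\mathcal F_p}$.

For the second kind, let $Z$ be the event that two distinct points of $\A\cap(x,x+H]$ are congruent modulo $p$. Lemma \ref{est}, with $\rho_p$ replaced by $\rho_p1_{b_1\equiv b_2}$, and Lemma \ref{red} give $\PP(Z)\ll1/p+o(1)$. These terms therefore contribute at most
\[
\E\big(Y_H^{j+1}1_Z\big)\le\big(\E Y_H^{2j+2}\big)^{1/2}\PP(Z)^{1/2}\ll c+o(1).
\]

Averaging over the $R$ primes, the terms with $\varphi_p(B,b)\le\delta$ for at least half of them contribute $O(c)+o(1)$. By \eqref{decay}, the remaining terms contribute $O(e^{-\delta R/2})$. Let $n\to\infty$, then $R\to\infty$, and finally $c\to0$.
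\end{proof}

\section{General densities}

Here forced points need not come from parity relations. We use instead that the primes are much smaller than $H$.

Let $m\ge2$. An $(m+1)$-tuple is a \emph{$\delta$-circuit} modulo $p$ if $|P_p-\alpha_p^m|\le\delta$ for the tuple itself and for each of its subtuples of length $m$. Then, for each entry, the probability that its translate by $x$ is the only one outside $S_p$ is at most $2\delta$. For small $\delta$, Lemma \ref{young} shows that any $m$ entries leave at most $K$ possibilities for the remaining one, with $K$ independent of $\delta$.

A \emph{rectangle} is a tuple $(y_1,y_2,z_1,z_2)$, where the $y_i$ are points and the $z_l$ are $(m-1)$-tuples. It is \emph{flat} modulo $p$ if there are $\delta$-circuits $(y_i,z_l,b_{il})$ for $i,l\in\{1,2\}$ with $b_{11}+b_{22}\equiv b_{12}+b_{21}$.

\begin{lemma}\label{flat}
Given $\xi>0$, if $\delta$ is small and $p$ is large, then at most $\xi p^{2m}$ rectangles modulo $p$ are flat.
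\end{lemma}
\begin{proof}
Write $S=S_p$ and $\alpha=\alpha_p$, and let $z_2^-$ be $z_2$ without its last entry. Send each flat rectangle to the $2m$-tuple $(b_{11},b_{12},b_{21},z_1,z_2^-)$. Three of the circuits recover $y_1$, $y_2$ and the last entry of $z_2$ in turn, so this map is at most $K^3$ to one.

Let $F$ be the event that $x+b_{11},x+b_{12},x+b_{21}\in S$ and $x+b_{12}+b_{21}-b_{11}\notin S$. Using those three circuits and then the fourth, we get $\PP(F,\ x+(z_1,z_2^-)\subset S)\le8\delta$. On the other hand, by repeated use of Lemma \ref{young}, this probability is at least $\alpha^{2m-3}\PP(F)-\delta$ for all but $O_\delta(p^{2m-4})$ choices of $(z_1,z_2^-)$.

Put $\zeta=9\delta\eta^{3-2m}$, and call $(u,v)$ \emph{good} if
\[
\PP(x,\ x+u,\ x+v\in S,\ \ x+u+v\notin S)\le\zeta.
\]
It suffices to show that there are $O(\sqrt\zeta\,p^2)$ good pairs.

For all but $O_\zeta(1)$ values of $u$, the set $U=S\cap(S-u)$ has density $\mu$ with $|\mu-\alpha^2|\le\zeta$. Fix such a $u$, and let $\Psi(v)=\PP(x,x+v\in U)$. By Lemma \ref{young}, apart from $O_\zeta(1)$ values of $v$, we have $\Psi(v)\le\alpha\mu+\zeta$, and also $\Psi(v)\ge\alpha\mu-2\zeta$ if $(u,v)$ is good.

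The Fourier coefficients of $\Psi$ are nonnegative and have sum $\mu$. Let $\Psi_1$ consist of the terms with coefficient at least $\zeta^3$. By Parseval's identity, $|\Psi-\Psi_1|\le\zeta$ outside a set of at most $\zeta p$ points. By the pigeonhole principle, there is a set $W$ of $\gg_\zeta p$ residues on which every character occurring in $\Psi_1$ varies by at most $\zeta$. Hence
\[
\Psi_1(0)-\zeta\le\E_{v,v'\in W}\Psi(v-v')\le\alpha\mu+2\zeta .
\]
So all but $2\zeta p$ of the good $v$ satisfy $\Psi_1(v)\ge\alpha\mu-3\zeta\ge\Psi_1(0)-6\zeta$.

Suppose that there are $\theta p\ge2$ such $v$. By the Cauchy--Davenport theorem, every residue is a sum of $O(1/\theta)$ of them. The function $(\Psi_1(0)-\Psi_1(v))^{1/2}$ is subadditive, so $\Psi_1(0)-\Psi_1(v)\ll\zeta/\theta^2$ for all $v$. But the mean of the left side is at least $\alpha\mu-3\zeta-\mu^2\gg1$. Thus $\theta\ll\sqrt\zeta$.
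\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{smooth}]
Let $\mathcal T$ be the set of $B'\in[1,H]^m$ for which some $b=b(B')\in[1,H]$ makes $(B',b)$ a $\delta$-circuit modulo at least half of the primes $p\mid q$. Put $s=\lceil4\log H/\log n\rceil$. We claim that for small $\delta$
\begin{equation}\label{T}
|\mathcal T|\ll e^{-s}H^m.
\end{equation}

Choose at random $s$ distinct primes $p\mid q$ exceeding $\sqrt n$. For some choice, a proportion at least $3^{-s}$ of $\mathcal T$ gives circuits modulo all of them. Their product is at least $H^2$, and each is at most $n^A$. So the product has pairwise coprime divisors
\[
q_0=H^{1/5+o(1)},\qquad q_1,q_2=H^{3/5+o(1)},\qquad\text{with }\ \omega(q_0)\ge s/(25A).
\]
For each $p\mid q_1q_2$, record which of the at most $K$ completions of $B'\bmod p$ is given by $b(B')$. We obtain a subset $\mathcal T'$ of size $\tau H^m\ge(3K)^{-s}|\mathcal T|$, on which $B'\bmod p$ determines $b(B')\bmod p$ for every such $p$.

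Consider the integer rectangles with all four $(y_i,z_l)$ in $\mathcal T'$, with $y_1\equiv y_2\bmod q_1$, and with $z_1\equiv z_2\bmod q_2$. Put $Q=q_1q_2^{m-1}$. Applying Cauchy--Schwarz twice in each of the $Q$ residue classes, and then H\"older's inequality, we see that there are $\gg\tau^4H^{2m}/Q$ of them.

For such a rectangle put $b_{il}=b(y_i,z_l)$. Then $b_{11}+b_{22}-b_{12}-b_{21}$ is divisible by $q_1q_2>2H$, so it vanishes. The rectangle is therefore flat modulo every $p\mid q_0$. Since $q_0q_1,q_0q_2\le H$, Lemma \ref{flat} and the Chinese Remainder Theorem bound the number of these rectangles by $O(\xi^{\omega(q_0)}H^{2m}/Q)$. Hence $\tau^4\ll\xi^{s/(25A)}$. Taking $\xi$ small in terms of $K$ and $A$ proves \eqref{T}.

By Markov's inequality, a tuple $(B',b)$ as in Lemma \ref{circ} is an $O(\delta)$-circuit modulo at least half of the primes. So for small $\delta$ we have $|\mathcal F(j,\delta)|\ll_\delta e^{-s}H^j$ in the global setting. As $\sigma\le\sum_{i\le n}i^{-1/t}=o(s)$, it follows from \eqref{L2} and \eqref{decay} that $T_j\to0$.
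\end{proof}

\section{Moments of the gaps}

\begin{proof}[\bf Proof of Theorem \ref{gaps}]
For $d\mid q$ put $u_d=\prod_{p\mid d}\alpha_p^{-2}r_p$. Then
\[
\s^{\,2}\,\mathbf{Var}(Y_h)=\sum_{d\mid q,\ d>1}V_d,\qquad V_d=\sum_{b,b'\le h}u_d(b-b').
\]
As in \cite{A}, condition \eqref{four} gives a constant $K\ge1/\eta$ such that
\[
0\le V_d\le\frac{K^{\omega(d)}}d\sum_{0<a<d}\Big|\sum_{b\le h}e(ab/d)\Big|^2\le K^{\omega(d)}h.
\]
Enlarging $K$, we also have $\sum_{b\bmod d}u_d(b)^2\le K^{\omega(d)}$. In particular $\mathbf{Var}(Y_h)\le(1+K)^nh$. This suffices if $n$ is bounded, or if $h\ge e^{Mn}$ with $M=M(\epsilon)$ large.

Otherwise let $D=2\lfloor\theta n\rfloor$, with $\theta$ so small that $\sum_{\omega(d)\le D}K^{\omega(d)}\le\s$ and $\binom n{D/2}^2K^{D/2}\le\s$. The $V_d$ with $\omega(d)\le D$ contribute at most $h\s$. The others contribute at most $h\sum_{|b|<h}|R(b)|$, where $R(b)=\sum_{\omega(d)>D}u_d(b)$.

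Since $0\le\prod_p(1+u_p)\le\s$, we always have $|R(b)|\le2\s$. By Lemma \ref{few}, all but $O_\epsilon(1)$ of the $b$ satisfy $\sum_p|u_p(b)|\le D/2$. For these $b$, the sums $\Pi_i=\sum_{\omega(d)=i}|u_d(b)|$ satisfy $\Pi_{i+1}\le\Pi_i/2$ when $i\ge D$. Hence
\[
|R(b)|\le\Pi_D\le\Pi_{D/2}^2\le\binom n{D/2}\sum_{\omega(d)=D/2}u_d(b)^2.
\]
Each of these $d$ is at least $(D/2)!>2h$, so the right side has sum at most $\s$ over $|b|<h$. Thus $\mathbf{Var}(Y_h)\ll_\epsilon h/\s$ in this range, which completes the proof of the variance bound.

Finally, we have the identity
\[
\PP(Y_h=0)=\frac1q\sum_{a_i\le q}\max(a_{i+1}-a_i-h,0).
\]
For $h\sim L\s$ the left side tends to $e^{-L}$. By convexity in $L$, the proportion of gaps exceeding $L\s$ also tends to $e^{-L}$. The same identity, with Chebyshev's inequality and the variance bound, shows that this proportion is $O_\epsilon(L^{-2+\epsilon})$ uniformly for $L\ge1$. Dominated convergence now gives the moments of every order $\lambda<2$.
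\end{proof}

\end{document}
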